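\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fz}{{\mathfrak{z}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

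\title{Classical limits of Bethe subalgebras via Sugawara elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilin and Rybnikov computed the two classical limits of the Bethe subalgebra $B(C)\subset Y(\fg)$ for every semisimple $C$. They also showed that $B(C)$ is maximal commutative among the invariants of the centralizer of $C$. We give a short proof of this theorem. The main point is that a polynomial which Poisson commutes with a sufficiently high Fourier coefficient of the quadratic Casimir is gauge invariant, as one reads off from the Lax equation. All three assertions then follow from one chain of inequalities between dimensions. The same argument recovers their description of the limits of Bethe subalgebras at irregular elements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bethe subalgebras and Gaudin subalgebras.}
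Let $\fg$ be a complex simple Lie algebra with adjoint group $G$ and simply connected group $\tilde G$. Fix a maximal torus $T\subset G$, with Lie algebra $\fh$. The Yangian $Y(\fg)$ of Drinfeld \cite{D} has two filtrations, whose associated graded algebras are
$$\gr_1Y(\fg)=\cO(G_1[[t^{-1}]]),\qquad \gr_2Y(\fg)=U(\fg[t]).$$
Here $G_1[[t^{-1}]]$ is the group of formal loops $g(t)$ with $g(\infty)=1$.

The transfer matrices twisted by $C\in G$ generate the commutative \emph{Bethe subalgebra} $B(C)\subset Y(\fg)$, see \cite{NO,IR1}. On the other side, for a reductive Lie algebra $\fz$, the Feigin--Frenkel center at the critical level gives the commutative \emph{universal Gaudin subalgebra} $\cA_\fz\subset U(\fz[t])$, see \cite{FF,FFR}.

\subsection{The two classical limits.}
Our goal is a simple proof of the main theorem of Ilin and Rybnikov \cite{IR2}.

\begin{thmA}
Let $C\in T$, and let $\fz=\fz_\fg(C)$ be its centralizer in $\fg$.
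\begin{enumerate}
\item $\gr_2B(C)=\cA_\fz\subset U(\fz[t])\subset U(\fg[t])$.
\item $\gr_1B(C)$ is generated by the Fourier coefficients of the traces of $Cg(t)$ in all finite-dimensional $\tilde G$-modules.
\item $B(C)$ is maximal commutative in $Y(\fg)^\fz$.
\end{enumerate}
\end{thmA}

For regular $C$, part (2) is in \cite{IR1} and part (3) is in \cite{I}.

\begin{rem}
In (2) we lift $C$ to $\tilde G$ and use $\tilde G$-modules, as in \cite[Section 3]{IR2}. Modules over the adjoint group would not suffice. Indeed, all class functions on $PGL_2$ have zero differential at $\diag(1,-1)$, so they do not produce $\fh\subset B(C)$.
\end{rem}

\subsection{Limits at irregular elements.}
The second result of \cite{IR2} follows by the same method.

\begin{thmB}
Let $C_0\in T$ and $\fz=\fz_\fg(C_0)$. Let $\chi\in\fh$ be generic, that is, outside a certain countable union of proper Zariski closed subsets. Let $\cA_\chi\subset U(\fz)$ be the quantum shift of argument subalgebra. Then
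$$\lim_{\varepsilon\to0}B(C_0e^{\varepsilon\chi})=B(C_0)\cdot\cA_\chi\simeq B(C_0)\otimes_{Z(U(\fz))}\cA_\chi .$$
\end{thmB}

\subsection{The method and earlier work.}
We keep the general plan of \cite{IR2}: bound $B(C)$ from below by Taylor expansions of class functions, and from above by a centralizer of quadratic elements. Let $q_0,q_1,\ldots$ be the Fourier coefficients of the quadratic Casimir of $\fz$. The upper bound in \cite{IR2} comes from the centralizer of the single element $q_1$. Following Rybnikov \cite{R3}, this centralizer is found using a pair of compatible Poisson brackets, an algebraic closedness argument, and a degeneration by automorphisms. An inhomogeneous version of this description appears in \cite{KMR}.

We use $q_k$ with $k$ \emph{large} instead. All the $q_k$ lie in $\gr_2B(C)$, for degree reasons. The Hamiltonian vector field of $q_k$ has the familiar Lax form $\dot\zeta=[\eta,\zeta]$ of \cite{RS}, where $\eta$ is the tail of the series $\zeta$ after its $k$-th coefficient. A given polynomial does not depend on this tail once $k$ is large. So if it commutes with $q_k$, it is invariant under conjugation by an \emph{arbitrary} $\eta$. This observation replaces the whole analysis of the centralizer of $q_1$, which we neither use nor reprove.

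There are two further simplifications. A dimension count replaces the comparison in \cite{IR2} of the two iterated associated graded spaces of $B(C)$. The class functions we need come from interpolation on the torus, rather than from regular elements and principal $\mathfrak{sl}_2$-triples.

No statement proved in \cite{IR2} is used. For Theorem A we quote the two PBW theorems for $Y(\fg)$, the commutativity of $B(C)$, and classical facts of Steinberg and Kostant. The Feigin--Frenkel theorem enters only in the last step, to recognize $\gr_2B(C)$ as $\cA_\fz$.

\subsection{Outline.}
Section 2 sets up the filtrations. Sections 3 and 4 give the lower and the upper bound. Theorem A is proved in Section 5 and Theorem B in Section 6.

\section{The Yangian and its two filtrations}

\subsection{Notation.}
Let $\ell$ be the rank of $\fg$ and $W$ the Weyl group. We lift $C$ to the maximal torus $\tilde T\subset\tilde G$. Write $\fg=\fz\oplus\fm$, where $\fm$ is the sum of the root spaces on which $\Ad C\neq1$. This decomposition is orthogonal for the invariant form $\langle\cdot,\cdot\rangle$, which we use to identify $\fg$ with $\fg^*$. Choose an orthonormal basis $\{x_a\}$ compatible with it, and put $x[k]=xt^k$.

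Let $(V,\rho)$ be the direct sum of the fundamental modules $V_1,\ldots,V_\ell$ of $Y=Y(\fg)$, and let $\mathcal R(u)$ be the universal $R$-matrix. The algebra $Y$ is generated by the entries of the coefficients of
$$\sT(u)=(\rho\otimes1)\mathcal R(-u)=1+\sum_{r\ge1}\sT^{(r)}u^{-r},\qquad \sT^{(r)}\in\End V\otimes Y .$$
The entries of $\sT^{(r)}$ have degree $r$ in the filtration $F_1$ and degree $r-1$ in the filtration $F_2$. With a suitable normalization of $\langle\cdot,\cdot\rangle$, the PBW theorems read as follows.

\begin{thm}[{\cite[Section 2]{IR1}, \cite[Section 6]{W}}]\label{pbw}
There are isomorphisms of graded algebras $\gr_1Y\simeq\cO(G_1[[t^{-1}]])$ and $\gr_2Y\simeq U(\fg[t])$. The first sends the class of $\sT^{(r)}$ to the coefficient of $t^{-r}$ in $\rho(g(t))$. The second sends it to $\sum_a\rho(x_a)\otimes x_a[r-1]$.
\end{thm}

In particular $F_2^{(0)}Y=U(\fg)$.

\subsection{Polynomials on currents.}
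We regard $S=S(\fg[t])$ as the ring of polynomials in the coefficients of $\xi(t)=\sum_{k\ge0}\xi_kt^{-k-1}$, where $\xi_k\in\fg$, by putting $x[k]=\langle x,\xi_k\rangle$. Its Poisson bracket is $\{x[i],x'[j]\}=[x,x'][i+j]$. The variable $x[k]$ has \emph{degree} $1$, \emph{$t$-degree} $k$ and \emph{weight} $k+1$. Thus for every monomial
\begin{equation}\label{deg}
t\text{-degree}=\text{weight}-\text{degree}.
\end{equation}
For $P\in S^d(\fg)$ define $P[k]\in S$ by $P(\xi(t))=\sum_{k\ge0}P[k]\,t^{-k-d}$. It has degree $d$ and weight $k+d$. We identify $P$ with $P[0]$.

Let $\Phi_1,\ldots,\Phi_\ell$ be free homogeneous generators of $S(\fz)^\fz$, of degrees $d_1,\ldots,d_\ell$. Let $A_\fz\subset S$ be the subalgebra generated by all $\Phi_i[k]$, $k\ge0$. Finally, put
$$q_k=\frac12\sum_{i+j=k}\ \sum_{x_a\in\fz}x_a[i]\,x_a[j].$$
These are the Fourier coefficients of the invariant $q=\frac12\sum_{x_a\in\fz}x_a^2$. Since $x_a[i]$ commutes with $x_a[j]$, the same formula defines the \emph{Sugawara element} $q_k\in U(\fz[t])$.

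\subsection{A basis adapted to both filtrations.}
Choose a linear map $\pi:\End V\to\fg$ with $\pi(\rho(x))=x$ for $x\in\fg$. Then $y=\pi(\rho(g)-1)$ is a local coordinate on $\tilde G$ at the identity, and it agrees with $\log g$ to first order. Setting $\xi(t)=y(g(t))$ identifies $\gr_1Y$ with $S$, graded by weight.

Define $X_a[k]\in Y$ by $(\pi\otimes1)\sT^{(k+1)}=\sum_ax_a\otimes X_a[k]$. By Theorem~\ref{pbw}, the symbol of $X_a[k]$ is $x_a[k]$ for both filtrations. Hence the ordered monomials in the $X_a[k]$ of weight at most $n$ form a basis of $F_1^{(n)}Y$, and those of $t$-degree at most $n$ form a basis of $F_2^{(n)}Y$.

For $b\in Y$, let the \emph{leading term} $\lt b\in S$ be the PBW symbol of the $F_2$-symbol of $b$. Explicitly, keep the ordered monomials of $b$ of largest $t$-degree, and among these the ones of largest degree. The map $\lt$ is multiplicative, and commuting elements have Poisson commuting leading terms.

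For a subspace $M\subset Y$, let $\lt M$ be the span of the leading terms of its elements, and let $M_{\le n}=M\cap F_1^{(n)}Y$. For subspaces of $S$, the subscript $\le n$ denotes the part of weight at most $n$. Passing to an associated graded space preserves finite dimensions, so
\begin{equation}\label{lt}
\lt(M_{\le n})\subset(\lt M)_{\le n},\qquad \dim\lt(M_{\le n})=\dim M_{\le n}.
\end{equation}

\section{Bethe subalgebras and class functions}

\subsection{Transfer matrices.}
The Bethe subalgebra $B(C)$ is generated by the coefficients of the series
$$\tau_i(u)=\tr_{V_i}\rho(C)\sT(u),\qquad i=1,\ldots,\ell .$$
It is commutative \cite[Section 4]{IR1}. It commutes with $\fz$, because $\sT(u)$ commutes with $\rho(x)\otimes1+1\otimes x$ for all $x\in\fg$.

We use two theorems of Steinberg on simply connected groups.
\begin{itemize}
\item Class functions on $\tilde G$ restrict isomorphically onto $\cO(\tilde T)^W$. They form a polynomial ring in the fundamental characters \cite[\S6]{S1}.
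\item The centralizer of $C$ in $\tilde G$ is connected \cite[\S8]{S2}. Hence the stabilizer $W_C\subset W$ of $C\in\tilde T$ is the Weyl group of $\fz$.
\end{itemize}

As a $\tilde G$-module, $V_i$ is the $i$-th fundamental module plus modules of smaller highest weights. Therefore every class function $f$ is also a polynomial $p(\ch V_1,\ldots,\ch V_\ell)$. Put
$$\sum_{r\ge0}\tau_f^{(r)}u^{-r}=p(\tau_1(u),\ldots,\tau_\ell(u)),\qquad \sum_{r\ge0}\sigma_f^{(r)}t^{-r}=f(Cg(t)).$$
Then $\tau_f^{(r)}\in B(C)_{\le r}$, and by Theorem~\ref{pbw} its class in weight $r$ is $\sigma_f^{(r)}$. Let $\tilde B(C)\subset S$ be the subalgebra generated by all $\sigma_f^{(r)}$. This is the algebra described in Theorem A(2), and we have just seen that
\begin{equation}\label{easy}
\tilde B(C)\subset\gr_1B(C).
\end{equation}

\begin{lem}\label{class}
For every $P\in S^d(\fz)^\fz$ there is a class function $f$ on $\tilde G$ such that $f(Cg)=P(y)+O(|y|^{d+1})$ near $g=1$.
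\end{lem}

\begin{proof}
By the Chinese remainder theorem, there is $\phi\in\cO(\tilde T)$ with $\phi(Ce^h)=P(h)+O(|h|^{d+1})$ for $h\in\fh$, which vanishes to order $d+1$ at the other points of the orbit $WC$. Since $P|_\fh$ is $W_C$-invariant, the function $|W_C|^{-1}\sum_{w\in W}w\phi$ has the same expansion at $C$. Extend it to a class function $f$.

The homogeneous Taylor components of $f(Ce^\zeta)$, $\zeta\in\fz$, are $\fz$-invariant, so they are determined by their restrictions to $\fh$. Thus $f(Ce^\zeta)=P(\zeta)+O(|\zeta|^{d+1})$.

Now, as in \cite{IR2}, write $Cg=e^\mu Ce^\zeta e^{-\mu}$ with $\zeta\in\fz$ and $\mu\in\fm$. To first order, $y=\zeta+(\Ad C^{-1}-1)\mu$. So $(\zeta,\mu)$ are local coordinates, and $P(y)=P(\zeta)+O(|y|^{d+1})$. Since $f(Cg)=f(Ce^\zeta)$, the lemma follows.
\end{proof}

Denote such a function by $f_P$. Substituting $y=\xi(t)$, we get
\begin{equation}\label{low}
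\sigma_{f_P}^{(k+d)}=P[k]+(\text{terms of weight $k+d$ and degree $>d$}).
\end{equation}

\begin{prop}\label{lower}
We have $\dim\tilde B(C)_{\le n}\ge\dim(A_\fz)_{\le n}$ for all $n$.
\end{prop}

\begin{proof}
Choose a basis of $(A_\fz)_{\le n}$ consisting of monomials in the $\Phi_i[k]$. By \eqref{low}, each of them is the lowest degree part of an element of $\tilde B(C)$ of the same weight. Elements with linearly independent lowest degree parts are linearly independent.
\end{proof}

\begin{prop}\label{sug}
We have $q_k\in\gr_2B(C)$ for all $k\ge1$.
\end{prop}

\begin{proof}
Expand $\tau_{f_q}^{(k+2)}$ in ordered monomials, and compute their $t$-degrees by \eqref{deg}. By \eqref{low}, the monomials of weight $k+2$ are those of $q_k$, together with monomials of degree at least $3$. The latter have $t$-degree less than $k$. A monomial of weight at most $k+1$ also has $t$-degree less than $k$, unless it is one of the $X_a[k]$. So the $F_2$-symbol of $\tau_{f_q}^{(k+2)}$ is $q_k+x[k]$ for some $x\in\fg$.

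This symbol and $q_k$ both commute with $\fz$. Since $\fz\supset\fh$, the element $x$ lies in the center of $\fz$. If $x\neq0$, apply \eqref{low} to $P=x$. The same count shows that $\tau_{f_x}^{(k+1)}$ has $F_2$-symbol $x[k]$, and we subtract it.
\end{proof}

\section{The universal Gaudin subalgebra and gauge invariants}

\subsection{The subalgebra $\cA_\fz$.}\label{gaudin}
For simple $\fz$, consider the center of the completed enveloping algebra of $\hat\fz$ at the critical level. The algebra $\cA_\fz$ is its image in $U(\fz[t])$, which is identified with the quotient by the left ideal generated by $t^{-1}\fz[[t^{-1}]]$. For abelian $\fz$ one puts $\cA_\fz=U(\fz[t])$. For reductive $\fz$ one takes the tensor product over the center and the simple ideals.

By construction, $\cA_\fz$ is a commutative subalgebra of $U(\fz[t])^\fz$. It contains the $q_k$, which come from the Segal--Sugawara operators. By the Feigin--Frenkel theorem \cite{FF,F}, its associated graded for the PBW filtration is $\gr\cA_\fz=A_\fz$. We need nothing else about $\cA_\fz$.

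\subsection{Gauge invariants.}
Elements of $S(\fz[t])$ are polynomials in the coefficients of $\zeta(t)=\sum_{k\ge0}\zeta_kt^{-k-1}$, where $\zeta_k\in\fz$. Call $F\in S(\fz[t])$ \emph{gauge invariant} if
$$dF_\zeta([\eta,\zeta])=0\qquad\text{for all }\zeta,\eta\in t^{-1}\fz[[t^{-1}]].$$
Equivalently, $F$ is invariant under all the maps $e^{\ad\eta}$. The coordinates of $\zeta_0$ and the $\Phi_i[k]$ are gauge invariant. Let $\hat A_\fz$ be the algebra they generate.

The next lemma is a variant of the theorem of Ra\"\i s and Tauvel \cite{RT}, see also \cite[\S2.4]{BD}. We include the standard argument.

\begin{lem}\label{inv}
The elements $\Phi_i[k]$ with $k\ge1$ are algebraically independent over $S(\fz)$. Every gauge invariant polynomial lies in $\hat A_\fz$.
\end{lem}

\begin{proof}
Put $\Phi=(\Phi_1,\ldots,\Phi_\ell)$. By Kostant \cite{K}, the complement of the set $\fz^{reg}$ of regular elements has codimension at least $2$, and for regular $x$ the map $d\Phi_x:\fz\to\bc^\ell$ is onto, with kernel $[\fz,x]$. For an $\ell$-dimensional subspace $\fc\subset\fz$, let $O_\fc$ be the set of $x$ with $\fz=\fc\oplus[\fz,x]$. These open sets cover $\fz^{reg}$.

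Let $F$ be a gauge invariant polynomial in $\zeta_0,\ldots,\zeta_N$. For $k\ge1$ we have
$$\Phi[k]=d\Phi_{\zeta_0}(\zeta_k)+(\text{a polynomial in }\zeta_0,\ldots,\zeta_{k-1}).$$
So $(\zeta_0,\Phi[1],\ldots,\Phi[N])$ maps the slice $O_\fc\times\fc^N$ isomorphically onto $O_\fc\times\bc^{\ell N}$. This proves the independence. It also shows that, on the slice, $F$ is a polynomial in the $\Phi_i[k]$, $k\ge1$, with coefficients in $\cO(O_\fc)$.

For $x\in\fz$, the map $e^{\ad xt^{-k}}$ fixes $\zeta_0,\ldots,\zeta_{k-1}$ and adds $[x,\zeta_0]$ to $\zeta_k$. Using such maps for $k=1,\ldots,N$ in turn, we can move any point with $\zeta_0\in O_\fc$ into the slice. Hence the same expression for $F$ holds whenever $\zeta_0\in O_\fc$. By independence, the coefficients obtained for different $\fc$ agree on overlaps. So they are regular on $\fz^{reg}$, and therefore on $\fz$.
\end{proof}

We now come to the main step.

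\begin{prop}\label{centr}
If $F\in S(\fg[t])$ Poisson commutes with all $q_k$, $k\ge1$, then $F\in\hat A_\fz$. If $F$ also Poisson commutes with $\fz$, then $F\in A_\fz$.
\end{prop}

\begin{proof}
Write $\xi_n=\zeta_n+\mu_n$ with $\zeta_n\in\fz$ and $\mu_n\in\fm$. For $x\in\fg$ we have
$$\{q_k,x[n]\}=\sum_{i=0}^k\sum_{x_a\in\fz}x_a[i]\cdot[x_a,x][n+k-i]=\sum_{i=0}^k\langle x,[\xi_{n+k-i},\zeta_i]\rangle .$$
Thus $\{q_k,F\}$ is the derivative of $F$ along the vector field
\begin{equation}\label{lax}
\dot\mu_n=\sum_{i=0}^k[\mu_{n+k-i},\zeta_i],\qquad
\dot\zeta_n=\sum_{i=0}^k[\zeta_{n+k-i},\zeta_i]=\sum_{s=1}^n[\zeta_{k+s},\zeta_{n-s}].
\end{equation}
The last equality holds because $\sum_{i=0}^{n+k}[\zeta_{n+k-i},\zeta_i]=0$. Let $F$ depend only on $\xi_0,\ldots,\xi_N$, and fix $k>N$.

Suppose that $F$ depends on some $\mu_n$, and take $n$ maximal. The only term of $\{q_k,F\}$ which involves $\mu_{n+k}$ is the derivative of $F$ with respect to $\mu_n$ in the direction $[\mu_{n+k},\zeta_0]$. So this term vanishes identically. But $\ad\zeta_0$ is invertible on $\fm$ when $\zeta_0$ is a regular element of $\fh$, and hence for generic $\zeta_0\in\fz$. Therefore $F$ does not depend on $\mu_n$, a contradiction. We conclude that $F\in S(\fz[t])$.

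The second equation in \eqref{lax} says that
$$\dot\zeta=[\eta,\zeta],\qquad\text{where }\eta=\sum_{s\ge1}\zeta_{k+s}t^{-s}.$$
So $dF_\zeta([\eta,\zeta])=0$ for this $\eta$. For a given $\eta$, the left side involves only the coefficients $\zeta_0,\ldots,\zeta_N$ of $\zeta$. Since $k>N$, the coefficients of $\eta$ are variables independent of these. Hence the identity holds for every $\eta$. Thus $F$ is gauge invariant, and $F\in\hat A_\fz$ by Lemma~\ref{inv}.

Finally, write $F$ as a polynomial in the $\Phi_i[j]$, $j\ge1$, with coefficients in $S(\fz)$. The $\Phi_i[j]$ are $\fz$-invariant and independent over $S(\fz)$. So if $F$ is $\fz$-invariant, its coefficients lie in $S(\fz)^\fz$, and $F\in A_\fz$.
\end{proof}

\section{Classical limits of Bethe subalgebras}

\subsection{Proof of Theorem A.}
Write $B=B(C)$, and let $B'\supset B$ be the centralizer of $B$ in $Y^\fz$. Let $\cZ$ be the centralizer in $U(\fg[t])$ of $\fz$ and of all $q_k$, $k\ge1$. Proposition~\ref{sug} gives $\gr_2B'\subset\cZ$, and Proposition~\ref{centr} gives $\gr\cZ\subset A_\fz$. Hence $\lt B'\subset A_\fz$. Combining Proposition~\ref{lower}, \eqref{easy} and \eqref{lt}, we get for every $n$
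\begin{equation}\label{chain}
\dim(A_\fz)_{\le n}\le\dim\tilde B(C)_{\le n}\le\dim B_{\le n}\le\dim B'_{\le n}\le\dim(A_\fz)_{\le n}.
\end{equation}
So all these dimensions are equal. The second equality means that $\gr_1B=\tilde B(C)$, which is (2). The third means that $B=B'$, which is (3).

By \eqref{lt} and \eqref{chain} we also have $\lt B=A_\fz$. Thus $\gr_2B$ is a subspace of $\cZ$ whose PBW associated graded is $A_\fz$. By Subsection~\ref{gaudin}, the same is true of $\cA_\fz$. Since $\gr\cZ\subset A_\fz$, both subspaces are equal to $\cZ$. This proves (1). \qed

\begin{rem}
One can also define $B(C)$ using the transfer matrices of all finite-dimensional $Y(\fg)$-modules. These commute with each other and with $\fz$, so by (3) they generate the same algebra.
\end{rem}

\section{Limits of Bethe subalgebras at irregular elements}

In this section $\fz=\fz_\fg(C_0)$, the element $\chi\in\fh$ is regular in $\fz$, and $C(\varepsilon)=C_0e^{\varepsilon\chi}$.

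\subsection{Definition of the limit.}
For small $\varepsilon\ne0$, the centralizer of $C(\varepsilon)$ is $\fh$. By \eqref{chain}, the space $B(C(\varepsilon))_{\le n}$ has the same dimension as $S(\fh[t])_{\le n}$. By Theorem A(2), it is spanned by the products of coefficients of the $\tau_i(u)$ of total weight at most $n$. These products are analytic in $\varepsilon$. Hence $B(C(\varepsilon))_{\le n}$ has a limit $L_n$ in the Grassmannian of $F_1^{(n)}Y$. The limit in Theorem B is, by definition, $L=\bigcup_nL_n$. By continuity, $L$ is commutative and contains $B(C_0)$.

\subsection{Shift of argument subalgebras.}
We use the following known facts. They are stated in the literature for semisimple Lie algebras, and pass to $\fz$ by tensoring with the symmetric algebra of its center.
\begin{enumerate}
\item[(a)] The elements $\partial_\chi^j\Phi_i$, $0\le j<d_i$, freely generate a Poisson commutative subalgebra $A_\chi\subset S(\fz)$, whose linear part is $\fh$ \cite{MF}.
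\item[(b)] The quantum shift of argument subalgebra $\cA_\chi\subset U(\fz)$ is commutative, and $\gr\cA_\chi=A_\chi$ \cite{R2}.
\item[(c)] For generic $\chi$, the Poisson centralizer in $S(\fz)$ of $(A_\chi)_{\le2}$ is $A_\chi$ \cite[Theorem 1]{R1}.
\end{enumerate}
On $U(\fz)\subset Y$, the filtration $F_1$ is the PBW filtration and $\lt$ is the PBW symbol. Put $Q=(\cA_\chi)_{\le2}$.

\begin{lem}\label{quad}
We have $Q\subset L$.
\end{lem}

\begin{proof}
Both $Q$ and $B(C(\varepsilon))_{\le2}$ consist of $\fh$-invariant elements of $F_1^{(2)}Y$. Such an element is determined by its class in weight $2$, up to $\bc+\fh$. Moreover $U(\fh)\subset B(C(\varepsilon))$ by Theorem A(3). By (a), it therefore suffices to show that each $\partial_\chi^{d_i-2}\Phi_i$ with $d_i\ge2$ is a limit of weight $2$ classes of elements of $B(C(\varepsilon))_{\le2}$.

Apply Lemma~\ref{class} at $C_0$ to $P=\Phi_i$, and write $d=d_i$, $f=f_P$. Then
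$$f(C(\varepsilon)g)=\Phi_i(\varepsilon\chi+y)+(\text{terms of order $>d$ in $\varepsilon$ and $y$}).$$
Substitute $y=\xi(t)$. Only terms of order at most $2$ in $y$ contribute to the coefficient of $t^{-2}$. Hence, for the twist $C(\varepsilon)$,
$$\sigma_f^{(2)}=\frac{\varepsilon^{d-2}}{(d-2)!}\,\partial_\chi^{d-2}\Phi_i+O(\varepsilon^{d-1}).$$
So the elements $(d-2)!\,\varepsilon^{2-d}\tau_f^{(2)}$ have the required property.
\end{proof}

\subsection{Proof of Theorem B.}
Let $M$ be the centralizer of $B(C_0)$ and $Q$ in $Y$. By Propositions~\ref{sug} and~\ref{centr}, every element of $\lt M$ is a polynomial in the $\Phi_i[k]$, $k\ge1$, with coefficients in $S(\fz)$. The $\Phi_i[k]$ Poisson commute with $S(\fz)$ and are independent over it. So the coefficients Poisson commute with $\lt Q$, and (c) gives
\begin{equation}\label{ltM}
\lt M\subset A_\chi\bigl[\Phi_i[k]:k\ge1\bigr].
\end{equation}
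The right side is a polynomial ring with $\ell$ generators in each positive weight. Indeed, the $\partial_\chi^j\Phi_i$ have weights $1,\ldots,d_i$, and the $\Phi_i[k]$ have weights $d_i+1,d_i+2,\ldots$. The same is true of $S(\fh[t])$, so \eqref{lt} gives $\dim M_{\le n}\le\dim L_n$. On the other hand, $L$ is commutative and contains $B(C_0)$ and $Q$, so $L_n\subset M_{\le n}$. Hence $L=M$.

It remains to identify $M$. It contains $B(C_0)\cdot\cA_\chi$, because $B(C_0)$ commutes with $U(\fz)$. Since $\lt B(C_0)=A_\fz$, we can choose $b_{ik}\in B(C_0)$ with $\lt b_{ik}=\Phi_i[k]$ for $k\ge1$. Comparing leading terms with \eqref{ltM}, we see that $M$ is the polynomial ring $\cA_\chi[b_{ik}]$.

The center $Z(U(\fz))$ lies in $B(C_0)$ by Theorem A(3). It also lies in $\cA_\chi$, which by (b) and (c) is the centralizer of $Q$ in $U(\fz)$. Comparing leading terms once more, $B(C_0)$ is the polynomial ring $Z(U(\fz))[b_{ik}]$. Therefore
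$$L=M=B(C_0)\cdot\cA_\chi\simeq B(C_0)\otimes_{Z(U(\fz))}\cA_\chi ,$$
as claimed. \qed

\end{document}
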